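\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\ord}{ord}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\by}{\mathbf{y}}

\title[Minimal equations and exact $q$-Gevrey order]{Minimal Equations and the Exact $q$-Gevrey Order of Solutions of Non-Linear $q$-Difference Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $y$ be a formal or generalized power series solution of a non-linear $q$-difference equation of $q$-Gevrey order $t\geq0$, with $|q|>1$. We prove that either $y$ is of $q$-Gevrey order $t$, or its exact order and type are given by the first side of the Newton polygon of its minimal equation. In particular, the bound $t+s$ of Cano and Fortuny Ayuso improves to the optimal $\max(t,s)$, and solutions of convergent equations converge in the regular singular case which they left open.
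\end{abstract}
\maketitle

\section{Introduction}

Maillet \cite{Mai} showed that formal solutions of algebraic differential equations are Gevrey series, and Malgrange \cite{Mal} bounded their order by means of the linearized operator. For convergent $q$-difference equations $P(x,y,\sigma y,\dots,\sigma^ny)=0$, where $\sigma y(x)=y(qx)$ and $|q|>1$, the analogous result is due to Zhang \cite{Zh}; see Di Vizio \cite{DV} for ultrametric fields. It says that if $\partial P/\partial Y_n$ does not vanish along $y$, then $y$ is of $q$-Gevrey order $s$, the reciprocal of the least positive slope of the linearized operator. Gontsov, Goryuchkina and Lastra \cite{GGL} extended the resulting convergence criterion to generalized power series solutions of algebraic equations.

Cano and Fortuny Ayuso \cite[Theorem 4]{CF} removed the condition on $\partial P/\partial Y_n$ and allowed $P$ to be of $q$-Gevrey order $t$. Their bound is $t+s$, with one exception. If there is no positive slope but $\partial P/\partial Y_n$ vanishes along $y$ (their case (RS-N)), they obtain $t+\varepsilon$ for every $\varepsilon>0$. For $t=0$ they leave convergence open in that case, although it holds for differential equations \cite{Ca}.

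All these are upper bounds. For linear equations the exact order of a divergent solution is the reciprocal of some slope, by the work of B\'ezivin \cite{Be} (see also Ramis \cite{Ra}). For algebraic equations in reduced form, Barbe and McCormick \cite{BM} proved that the product of a $q$-Borel transform of $y$ by an explicit polynomial converges beyond the first root of that polynomial. This yields an asymptotic formula for the coefficients, whose leading constant they show to be non-zero under sign conditions on the equation. Their approach is developed further in \cite{BCFM}.

We determine the growth of $y$ with no condition of sign, genericity or non-degeneracy, for all $t\geq0$ and for real exponents. Consider an equation of least order among those of $q$-Gevrey order $t$ satisfied by the rescaled tails of $y$. Its linearized operator divides that of any other such equation (Theorem~\ref{th:min}). Our main result, Theorem~\ref{th:main}, says that for this equation the Maillet--Malgrange bound is \emph{attained}, unless $y$ is itself of $q$-Gevrey order $t$; it also gives the exact type. For an arbitrary equation this leaves finitely many possible orders and types above $t$ (Theorem~\ref{th:any}), each of which occurs after a polynomial perturbation of arbitrarily high order (Proposition~\ref{pr:sharp}). The bound $\max(t,s)$ and convergence in case (RS-N) follow (Corollary~\ref{co:max}).

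The main step is Proposition~\ref{pr:red}: a solution which grows more slowly than its equation allows satisfies an equation of lower order. This is a non-linear counterpart of the analytic factorization of linear operators by slopes of Birkhoff and Guenther \cite{BG} (see Sauloy \cite{Sa}), and its proof adapts the classical construction of invariant manifolds as fixed graphs. The passage to tails and to derivatives of the equation comes from \cite{Mal,Zh,CF}. The last section illustrates the results on an equation with two slopes.

\section{$q$-Gevrey series and Newton polygons}

Fix $q$ with $|q|>1$ and a value of $\log q$, and set $\sigma x^\alpha=q^\alpha x^\alpha$. (For $0<|q|<1$ one exchanges $\sigma$ and $\sigma^{-1}$.) Let $\KK$ be the field of grid-based series $\sum c_\alpha x^\alpha$, that is, those whose support lies in a translate of a finitely generated semigroup of $\RR_{\geq0}$. We write $y_{<N}$ and $y_{\geq N}$ for the parts of $y$ with exponents $<N$ and $\geq N$.

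\subsection{Norms and composition}
Consider series $f=\sum f_{\alpha,\rho}x^\alpha V^\rho$, with $\alpha\in\RR_{\geq0}$ and finitely many variables $V_i$. The \emph{degree} of $x^\alpha V^\rho$ is $\alpha+|\rho|$, and $\ord f$ is the infimum of the degrees occurring in $f$. For $t\geq0$ and $\varepsilon>0$ put
\[
w_{t,\varepsilon}(d)=\varepsilon^d|q|^{-td(d-1)/2},\qquad
\|f\|_{t,\varepsilon}=\sum|f_{\alpha,\rho}|\,w_{t,\varepsilon}(\alpha+|\rho|).
\]
The norm of a tuple is the maximum of the norms of its entries. We say that $f$ is \emph{of class $t$} if it is grid-based (the $\alpha$ lie in a finitely generated semigroup) and $\|f\|_{t,\varepsilon}<\infty$ for some $\varepsilon$. The same norms and terminology apply to elements of $\KK$. For integer exponents, class $t$ means $q$-Gevrey order $t$ in the sense of \cite[Definition 5]{CF}. Class $0$ means convergent. Series not known to be grid-based appear only in Subsection~\ref{ss:red}; they have finite norm, so the sums defining their products and compositions converge absolutely.

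For $a,b\geq0$ one has
\begin{equation}\label{eq:w}
w_{t,\varepsilon}(a+b)=w_{t,\varepsilon}(a)\,w_{t,\varepsilon|q|^{-ta}}(b)=w_{t,\varepsilon}(a)\,w_{t,\varepsilon}(b)\,|q|^{-tab}.
\end{equation}
Hence the norms are submultiplicative, and class $t$ is preserved by partial derivatives, by $x\mapsto q^{\pm1}x$, and by multiplication and exact division by powers of $x$ (for the supports, use Dickson's lemma as in \cite[Lemma 5]{CF}). If $s>t$, then $w_{s,\varepsilon}(d)\leq w_{t,\varepsilon}(d)$ for $d\geq1$, and
\begin{equation}\label{eq:entire}
\|f\|_{t,\varepsilon}<\infty\text{ for some }\varepsilon\quad\Longrightarrow\quad\|f\|_{s,R}<\infty\text{ for all }R.
\end{equation}
For $K>0$ define
\[
\Lambda^K_{t,\varepsilon}(f)=\varepsilon^{-1}\sum|f_{\alpha,\rho}|\,|\rho|\,K^{|\rho|-1}\,w_{t,\varepsilon}(\alpha+|\rho|).
\]

\begin{lemma}\label{le:comp}
Let $g,g'$ be tuples of series with $\ord\geq1$ and with $\|g\|_{t,\varepsilon},\|g'\|_{t,\varepsilon}\leq K\varepsilon$.
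\begin{enumerate}
\item[(a)] $\|f(x,g)\|_{t,\varepsilon}\leq\sum|f_{\alpha,\rho}|K^{|\rho|}w_{t,\varepsilon}(\alpha+|\rho|)$, which is at most $\|f\|_{t,K\varepsilon}$ if $K\geq1$. In particular, $f(x,g)$ is of class $t$ if $f$ and $g$ are.
\item[(b)] If $\ord(g-g')\geq N\geq1$ and $R\leq\varepsilon|q|^{t(N-1)}$ (for instance, if $R=\varepsilon$), then
\[
\|f(x,g)-f(x,g')\|_{t,R}\leq\Lambda^K_{t,\varepsilon}(f)\,\|g-g'\|_{t,R}.
\]
\item[(c)] If $f$ is of class $t$ and $\ord f>1$, then $\|f\|_{t,K\varepsilon}=o(\varepsilon)$ and $\Lambda^K_{t,\varepsilon}(f)=o(1)$ as $\varepsilon\to0$ with $K$ fixed.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w=w_{t,\varepsilon}$, so that $w(1)=\varepsilon$. By \eqref{eq:w}, $w(b+d-1)\leq w(b)w(d)/\varepsilon$ for $b,d\geq1$. Thus, for $d_1,\dots,d_k\geq1$,
\begin{equation}\label{eq:w2}
w(\alpha+d_1+\dots+d_k)\leq w(\alpha+k)\prod_i\bigl(w(d_i)/\varepsilon\bigr).
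\end{equation}
This gives (a); note that $\|g\|_{t,\varepsilon}=O(\varepsilon)$ if $g$ is of class $t$.

For (b), write $x^\alpha(g^\rho-g'^\rho)$ as a sum of $k=|\rho|$ products, each having one factor from $g-g'$ and $k-1$ factors from $g$ or $g'$. A monomial of such a product has degree $\beta+b$, with $\beta\geq N$ and $b=\alpha+d_1+\dots+d_{k-1}$. By \eqref{eq:w},
\[
w_{t,R}(\beta+b)\leq w_{t,R}(\beta)\,w_{t,\varepsilon|q|^{-t}}(b)=w_{t,R}(\beta)\,w(b+1)/\varepsilon .
\]
Now apply \eqref{eq:w2} with $d_k=1$ and sum. Finally, (c) follows from $\|f\|_{t,\varepsilon}=O(\varepsilon^{\ord f})$ and $\Lambda^K_{t,\varepsilon}(f)\leq\varepsilon^{-1}\|f\|_{t,2K\varepsilon}$, where we may assume $K\geq1$.
\end{proof}

\subsection{The $q$-Borel transform}
Let $s>0$ and $\kappa=1/s$. For $y=\sum c_\alpha x^\alpha\in\KK$ set
\[
\widehat y(\xi)=\sum c_\alpha q^{-s\alpha(\alpha-1)/2}\xi^\alpha,
\]
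and let $R_s(y)\in[0,\infty]$ be its radius of absolute convergence. We say that $y$ has \emph{exact order} $s$ if $0<R_s(y)<\infty$. By \eqref{eq:entire}, $s$ is then the least class of $y$; the number $R_s(y)$ measures its type. The operator $T=q^{(\kappa+1)/2}x^{-\kappa}\sigma^{-1}$ satisfies $T^{-j}=q^{j(\kappa j-1)/2}x^{\kappa j}\sigma^j$ for $j\in\mathbb Z$, and one checks on monomials that
\begin{equation}\label{eq:borel}
\widehat{Ty}=\xi^{-\kappa}\,\widehat y,\qquad
\widehat{x^\beta y}(\xi)=q^{-s\beta(\beta-1)/2}\,\xi^\beta\,\widehat y(q^{-s\beta}\xi).
\end{equation}
In particular, $\|Ty\|_{s,R}=R^{-\kappa}\|y\|_{s,R}$ and $R_s(x^\beta y)=|q|^{s\beta}R_s(y)$.

\subsection{Characteristic polynomials}
Let $L=\sum A_j\sigma^j\in\KK[\sigma]$ be non-zero, and let $a_jx^{l_j}$ be the first term of $A_j$ (with $l_j=\infty$ if $A_j=0$). The \emph{slopes} of $L$ are those of the bounded sides of its Newton polygon, the convex hull of the points $(j,l)$ with $l\geq l_j$. For $\kappa>0$ let $\nu=\nu_\kappa(L)=\min_j(l_j-\kappa j)$ and
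\[
\chi_\kappa(L;Z)=\sum_{l_j-\kappa j=\nu}a_j\,q^{-j(\kappa j-1)/2}\,Z^j .
\]
This polynomial has a non-zero root if and only if $\kappa$ is a slope. We can write
\begin{equation}\label{eq:LT}
L=x^\nu\sum\tilde A_j\,T^{-j},\qquad\ord\tilde A_j\geq0,\qquad\chi_\kappa(L;Z)=\sum\tilde A_j(0)Z^j .
\end{equation}
Since $T^{-1}f=\sigma(f)T^{-1}$ as operators, it follows that
\begin{equation}\label{eq:mult}
\chi_\kappa(L'L;Z)=\chi_\kappa(L';q^{\nu_\kappa(L)}Z)\;\chi_\kappa(L;Z).
\end{equation}

\section{The minimal equation}

From now on $t\geq0$ is fixed. We first set up a language in which an equation for $y$ and the equations it induces for the tails of $y$ are a single object.

\subsection{Germs}
A \emph{chart} at $\by=(y_1,\dots,y_k)\in\KK^k$ is a substitution $Y_i=p_i+c_ix^{N_i}V_i$, with $p_i\in\KK$ a finite sum, $c_i\in\CC^*$ and $N_i\in\RR$, such that the \emph{coordinates} $v_i=(y_i-p_i)/(c_ix^{N_i})$ satisfy $\ord v_i\geq1$. The passage to a chart with exponents $N_i'\geq N_i$ has the form $V_i=\tilde p_i+\tilde c_ix^{N_i'-N_i}V_i'$, where $\tilde p_i$ is a finite sum and $\ord\tilde p_i\geq1$. It is injective on series, and it preserves class $t$ by Lemma~\ref{le:comp}.

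A \emph{germ} at $\by$ is a power of $x$ times a series of class $t$ in the variables of a chart, up to these changes of chart. A germ $f$ has a value $f(\by)\in\KK$, obtained by setting $V=v$, and derivatives $\partial_if=c_i^{-1}x^{-N_i}\partial f/\partial V_i$. Replacing $x$ by $qx$ in the series and in the chart gives a germ $f^\sigma$ at $\sigma\by$, with $f^\sigma(\sigma\by)=\sigma(f(\by))$ and $\partial_i(f^\sigma)=(\partial_if)^\sigma$. The same can be done with $\sigma^{-1}$.

Given $f$, consider the charts $Y_i=(y_i)_{<M}+c_ix^{N_i}V_i$ with $N=\min N_i$ large and $M\geq1+\max N_i$. Taylor's formula provides a constant $a$, independent of the chart, such that
\begin{equation}\label{eq:taylor}
f=f_0(x)+\sum_{i=1}^kc_ix^{N_i}f_i(x)V_i+x^{2N-a}H(x,V).
\end{equation}
Here $f_0,f_i,H$ are of class $t$, all monomials of $H$ have $|\rho|\geq2$, and both $f_0-f(\by)$ and $f_i-\partial_if(\by)$ have $\ord\geq M-a$.

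In particular, a germ whose value has $\ord\geq1$ is a series with $\ord\geq1$ in all these charts, for $N$ large. So germs can be composed. Indeed, let $g_1,\dots,g_l$ be germs at $\by$, and let $f$ be a germ at $(g_j(\by))_j$, written in a chart $p_j+c_jx^{N_j}V_j$. By Lemma~\ref{le:comp}(a), substituting $(g_j-p_j)/(c_jx^{N_j})$ for $V_j$ gives a germ $f(g_1,\dots,g_l)$ at $\by$. The chain rule holds.

\begin{lemma}\label{le:ift}
If $f(\by)=0$ and $\partial_kf(\by)\neq0$, there is a germ $g$ at $(y_1,\dots,y_{k-1})$ with value $y_k$ such that $f(Y_1,\dots,Y_{k-1},g)=0$.
\end{lemma}

\begin{proof}
Let $cx^l$ be the first term of $\partial_kf(\by)$. In \eqref{eq:taylor} take $c_i=1$ and $N_k>a+l$ large, then the other $N_i$ large, and then $M$ large. We get $f/(cx^{N_k+l})=V_k-F(x,V)$, with $F$ of class $t$ and $\ord F>1$. Let $\Gamma$ be a finitely generated semigroup containing the exponents of $x$ in $F$. By Lemma~\ref{le:comp}, for small $\varepsilon$ the map $h\mapsto F(x,V_1,\dots,V_{k-1},h)$ is a contraction of the set of series with exponents in $\Gamma$, $\ord h\geq1$ and $\|h\|_{t,\varepsilon}\leq\varepsilon$. Let $h$ be its fixed point. Both $v_k$ and $h(x,v_1,\dots,v_{k-1})$ solve $V_k=F(x,v_1,\dots,v_{k-1},V_k)$. They coincide, because $F$ strictly raises the $\ord$ of a non-zero difference. Take $g=(y_k)_{<M}+x^{N_k}h$.
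\end{proof}

\subsection{Division of linearized operators}
For a germ $P$ at $(y,\sigma y,\dots,\sigma^ny)$, in the variables $Y_0,\dots,Y_n$, denote its value by $P[y]$ and its linearized operator by
\[
L_P=\sum_{j=0}^n\partial_jP[y]\,\sigma^j .
\]

\begin{definition}
A \emph{$t$-equation of order $n$} for $y\in\KK$ is a non-zero germ $P$ at $(y,\sigma y,\dots,\sigma^ny)$ such that $P[y]=0$.
\end{definition}

A non-zero series $P(x,Y_0,\dots,Y_n)$ of class $t$ is a $t$-equation for each of its solutions with $\ord y\geq1$. If $t=0$ it is enough that $\ord y>0$, and if $P$ is a polynomial in the $Y_j$ no condition on $\ord y$ is needed. Nothing is lost by working in $\KK$, since every solution with well-ordered real support of a non-zero grid-based equation is grid-based \cite[Theorem 1]{CF}.

\begin{theorem}\label{th:min}
Assume that $y\in\KK$ has a $t$-equation, and let $m$ be the least order of such an equation.
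\begin{enumerate}
\item There is a $t$-equation $Q$ of order $m$ with $\partial_mQ[y]\neq0$.
\item One has $m=0$ if and only if $y$ is of class $t$.
\item For every $t$-equation $P$ for $y$, of any order, $L_P\in\KK[\sigma]\,L_Q$.
\end{enumerate}
\end{theorem}

We call such a $Q$ a \emph{minimal $t$-equation}. By (3), $L_Q$ is unique up to a left factor in $\KK^*$, so its slopes and the roots of its characteristic polynomials depend only on $y$ and $t$.

\begin{proof}
Write an equation of order $m$ in a chart, up to a power of $x$, as $E=\sum_iE_i(x,V_0,\dots,V_{m-1})V_m^i$. If $\partial_m^iE[y]=0$ for all $i$, then $E(x,v_0,\dots,v_{m-1},V_m)=0$ by Taylor's formula, so every $E_i$ has value $0$. As some $E_i$ is non-zero, this is absurd for $m=0$ and contradicts minimality for $m\geq1$. Let $i\geq1$ be least with $\partial_m^iE[y]\neq0$; then $Q=\partial_m^{i-1}E$ satisfies (1).

Lemma~\ref{le:ift} gives a germ $g$ at $(y,\dots,\sigma^{m-1}y)$ with value $\sigma^my$ and $Q(Y_0,\dots,Y_{m-1},g)=0$. For $m=0$ this says that $y$ is of class $t$. Conversely, if $y$ is of class $t$, then $Y_0-y$ is a $t$-equation. This proves (2).

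Part (3) is trivial for $m=0$. For $m\geq1$, the chain rule gives $L_Q=\partial_mQ[y]\,(\sigma^m-L_g)$. Define germs at $(y,\dots,\sigma^{m-1}y)$ by
\[
g_0=Y_0,\qquad g_{j+1}=g_j^\sigma(Y_1,\dots,Y_{m-1},g).
\]
Then $g_j[y]=\sigma^jy$. Modulo the left ideal $\KK[\sigma]L_Q$ we have $L_{g_{j+1}}\equiv\sigma L_{g_j}$, hence $L_{g_j}\equiv\sigma^j$. The germ $P(g_0,\dots,g_n)$ has value $0$, so it is zero by the minimality of $m$. Linearizing it, we get $0=\sum_j\partial_jP[y]L_{g_j}\equiv L_P$.
\end{proof}

\begin{remark}
For $y\in\CC[[x]]$, the number $m$ is the least order of a non-zero equation in $\CC[[x,V_0,\dots,V_m]]$ of class $t$ satisfied by some tail $x^{-N}y_{\geq N+1}$, $N\in\mathbb N$. To see this, write $Q$ in the chart whose coordinates are the shifts of such a tail, and split it according to the exponent of $x$ modulo $\mathbb Z$. Each part has value $0$.
\end{remark}

\section{Exact $q$-Gevrey order}

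We can now state the main results, whose proofs take up this section.

\begin{theorem}\label{th:main}
Let $y\in\KK$ have a $t$-equation, and assume that $y$ is not of class $t$. Let $Q$ be a minimal $t$-equation. Then $\partial_0Q[y]\neq0$, the operator $L_Q$ has at least one slope, and all its slopes are positive. If $k$ is the least one, then $s=1/k>t$, the series $y$ has exact order $s$, and
\[
R_s(y)=\min\{|\zeta|^s:\ \chi_k(L_Q;\zeta)=0\}.
\]
\end{theorem}

\begin{theorem}\label{th:any}
Let $P$ be any $t$-equation for $y\in\KK$ with $L_P\neq0$. Then either $y$ is of class $t$, or there are a positive slope $k$ of $L_P$, with $s=1/k>t$, and a non-zero root $\zeta$ of $\chi_k(L_P;Z)$ such that $R_s(y)=|\zeta|^s$.

In the second case, if $y=\sum c_ix^i\in\CC[[x]]$, then $\widehat y$ is meromorphic on $\CC$. It has poles of modulus $R_s(y)$, and these satisfy $\chi_k(L_P;\xi^k)=0$. For every $r\geq R_s(y)$,
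\begin{equation}\label{eq:asym}
c_i=q^{si(i-1)/2}\Bigl(\sum_{|\omega|\leq r}\pi_\omega(i)\,\omega^{-i}+O(r^{-i})\Bigr),
\end{equation}
where $\omega$ runs over the poles of $\widehat y$ and the $\pi_\omega$ are non-zero polynomials.
\end{theorem}

The condition $L_P\neq0$ can always be arranged. By Taylor's formula some derivative of $P$ has non-zero value. If $\partial_jH$ is one of least order, then $H$ is a $t$-equation with $L_H\neq0$. The number $s(P;y)$ of \cite[Definition 6]{CF} is computed from such a derivative $H$ (possibly $P$ itself): in case (IS) it is the reciprocal of the least positive slope of $L_H$, while in cases (RS-R) and (RS-N) the operator $L_H$ has no positive slope; see \cite[Remark 5]{CF}. Theorem~\ref{th:any} therefore gives at once:

\begin{corollary}\label{co:max}
Let $P\in\CC[[x,Y_0,\dots,Y_n]]$ be non-zero and of $q$-Gevrey order $t\geq0$, and let $y\in x\CC[[x]]$ be a solution. In case (IS), $y$ is of $q$-Gevrey order $\max(t,s(P;y))$. In cases (RS-R) and (RS-N), $y$ is of $q$-Gevrey order $t$; in particular, it converges if $P$ does.
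\end{corollary}

\subsection{The upper bound}
The first lemma follows the method of \cite{Mal,Zh}, with Lemma~\ref{le:comp} taking the place of analyticity.

\begin{lemma}\label{le:upper}
Let $P$ be a $t$-equation for $y$ with $L_P\neq0$. Let $s>0$, $s\geq t$, and assume that $L_P$ has no slope in $(0,1/s)$. Then $y$ is of class $s$.
\end{lemma}

\begin{proof}
Let $\kappa=1/s$ and $l_j=\ord\partial_jP[y]$, and let $r$ be the largest index for which $l_j$ is minimal. With $\gamma_j=\kappa\max(j-r,0)$, the hypothesis gives $l_j\geq l_r+\gamma_j$ for all $j$. Put $S_j=x^{\gamma_j}\sigma^{j-r}$ and $z=x^{-N}y_{\geq M}$. Write $P^{\sigma^{-r}}$ in the chart
\[
Y_j=\sigma^{j-r}(y_{<M})+q^{(j-r)N}x^{N-\gamma_j}V_j,
\]
whose coordinates are the $S_jz$. Take $N$ large and then $M$ large, and divide \eqref{eq:taylor} by the first term of the coefficient of $V_r$. We obtain
\begin{equation}\label{eq:solved}
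z=\sum_{j\neq r}\beta_jS_jz+F(x,S_0z,\dots,S_nz),
\end{equation}
where $F$ is of class $t$, $\ord F>1$, and each $\beta_j\in\CC$ is $q^{(j-r)N}$ times a constant independent of $N$ and $M$. We may thus assume that $\sum_{j<r}|\beta_j|\leq1/2$.

Let $\Gamma$ be a finitely generated semigroup containing $\kappa$ and the exponents of $F$. Consider the series with exponents in $\Gamma$ and $\ord\geq1$, with the norm $\|\cdot\|_{s,\varepsilon}$. The operator $S_j$ has norm at most $1$ for $j\leq r$. For $j>r$ it is a constant multiple of $T^{r-j}$, so its norm is $O(\varepsilon^\kappa)$. By Lemma~\ref{le:comp}, the right hand side of \eqref{eq:solved} is a contraction of the ball of radius $\varepsilon$ for small $\varepsilon$. Its fixed point $z'$ is of class $s$. If $z-z'$ had a first term $cx^\alpha$, then \eqref{eq:solved} would give $1=\sum_{j<r}\beta_jq^{(j-r)\alpha}$, which is impossible. So $z=z'$.
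\end{proof}

\subsection{Reduction to a prepared form}

\begin{lemma}\label{le:prep}
Let $P$ be a $t$-equation of order $n$ for $y$, with $L_P\neq0$, and let $\kappa>0$. For $N$ large and then $M$ large, $z=x^{-N}y_{\geq M}$ satisfies $\ord T^jz>1$ for $0\leq j\leq n$, and
\begin{equation}\label{eq:prep}
T^n\chi(T^{-1})\,z=F(x,z,Tz,\dots,T^nz),\qquad\chi(Z)=\chi_\kappa(L_P;q^NZ),
\end{equation}
where $F=x^\delta F_1$ for some $\delta>0$ and some $F_1$ of class $t$ with $\ord F_1>1$.
\end{lemma}

\begin{proof}
Let $\nu=\nu_\kappa(L_P)$. The expression $T^nx^{-\nu-N}P[y]$ is the value of a constant multiple of the germ $x^{-\nu-N-n\kappa}P^{\sigma^{-n}}$. Write this germ in the chart with coordinates $T^jz$, given by $\sigma^{-j}y=\sigma^{-j}(y_{<M})+c_jx^{N+j\kappa}T^jz$ with suitable constants $c_j$. By \eqref{eq:LT}, its linearization with respect to $z$ is
\[
T^nx^{-\nu-N}L_P\,x^N=\sum_jq^{jN}\sigma^{-n}(\tilde A_j)\,T^{n-j}.
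\]
So, for $M$ large, the linear part in \eqref{eq:taylor} is $T^n\chi(T^{-1})z$ up to terms with a positive power of $x$. The non-linear part carries the factor $x^{N-a-\nu-n\kappa}$, and the term free of $V$ has $\ord\geq M-a-\nu-N-n\kappa$. The lemma follows, since the series are grid-based.
\end{proof}

With $s=1/\kappa$, we have $R_s(z)^\kappa=|q|^{-N}R_s(y)^\kappa$ by \eqref{eq:borel}, and the roots of $\chi$ are those of $\chi_\kappa(L_P;Z)$ multiplied by $q^{-N}$. In the next two proofs we may therefore work with $z$ and $\chi$ in place of $y$ and $\chi_\kappa(L_P;Z)$.

The first assertion below extends the result of \cite{BM} quoted in the Introduction.

\begin{proposition}\label{pr:borel}
Let $P$ be a $t$-equation for $y$ with $L_P\neq0$. Let $s=1/\kappa>t$, and assume $0<R_s(y)<\infty$. Then $\chi_\kappa(L_P;\xi^\kappa)\,\widehat y(\xi)$ has radius of absolute convergence greater than $R_s(y)$. Moreover, $\widehat y$ extends meromorphically to the Riemann surface of the logarithm.
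\end{proposition}

\begin{proof}
Let $R=R_s(z)$ and $v=(z,\dots,T^nz)$. By Lemma~\ref{le:comp}(a) and \eqref{eq:entire}, $R_s(f(x,g))\geq R$ whenever $f$ is of class $t$, $\ord g\geq1$ and $R_s(g)\geq R$. Hence $R_s(x^\delta F_1(x,v))\geq|q|^{s\delta}R$, and the first assertion follows from \eqref{eq:prep} and \eqref{eq:borel}.

For $D>1$, Taylor's formula gives
\[
F(x,v)=F(x,v_{<D})+\sum_j\varphi_j\,(v_j)_{\geq D}+\sum_{i,j}H_{ij}(x,v_{\geq D})\,(v_i)_{\geq D}(v_j)_{\geq D},
\]
where $F(x,v_{<D})$, $\varphi_j$ and $H_{ij}$ are of class $t$ and $\ord\varphi_j\geq\delta$. Since $ab\geq D(a+b)/2$ for $a,b\geq D$, \eqref{eq:w} shows that a product of two series with $\ord\geq D$ and $R_s\geq R$ has $R_s\geq R|q|^{sD/2}$. So $F(x,v)=\sum_j(\varphi_j)_{<D}T^jz+E$ with $R_s(E)\geq R|q|^{sD/2}$. By \eqref{eq:borel},
\[
\xi^{-n\kappa}\chi(\xi^\kappa)\,\widehat z(\xi)=\sum_{j,\beta}c_{j,\beta}\,\xi^{\beta-j\kappa}\,\widehat z(q^{-s\beta}\xi)+\widehat E(\xi),
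\]
where the sum is finite and all $\beta\geq\delta$. Repeated use of this identity extends $\widehat z$ meromorphically to $|\xi|<R|q|^{sD/2}$, and $D$ is arbitrary.
\end{proof}

\subsection{Lowering the order of the equation}\label{ss:red}

\begin{proposition}\label{pr:red}
Let $P$ be a $t$-equation of order $n$ for $y$, with $L_P\neq0$. Let $s=1/\kappa>t$, and assume $0<R_s(y)\leq\infty$. If $\chi_\kappa(L_P;Z)$ has $d\geq1$ roots in the disc $|Z|<R_s(y)^\kappa$, counted with multiplicity and including $0$, then $y$ has a $t$-equation of order $n-d$.
\end{proposition}

We split the equation into a system for two vectors $u$ and $v$, and look for an invariant graph $v=\Phi(x,u)$ of class $t$. Such a graph always exists up to an error which depends on $x$ alone and has bounded exponents. The hypothesis on $R_s(y)$ then forces the solution to lie on it.

\begin{proof}
\emph{Step 1: splitting.} Start from \eqref{eq:prep}, and let $R=R_s(z)$ and $m=n-d$. After dividing the equation by a constant, write $\chi=\chi_-\chi_+$, where $\chi_-=Z^d+b_1Z^{d-1}+\dots+b_d$ collects the roots in $|Z|<R^\kappa$ and $\chi_+(0)=1$. The polynomial $p(Z)=Z^m\chi_+(1/Z)$ is monic of degree $m$, and its roots have modulus at most $R^{-\kappa}$. With $h=p(T)z$, the left hand side of \eqref{eq:prep} is $h+b_1Th+\dots+b_dT^dh$. Put
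\[
u=(z,Tz,\dots,T^{m-1}z),\qquad v=(h,Th,\dots,T^dh),
\]
where $u$ is empty if $m=0$. The pair $(u,v)$ is obtained from $(z,\dots,T^nz)$ by an invertible constant linear map. Its entries have $\ord>1$ and $R_s\geq R$, and
\begin{equation}\label{eq:system}
Tu=\mA u+\mC v,\qquad v=\mB\,Tv+G(x,u,v).
\end{equation}
Here $G$ is of class $t$, $\ord G>1$, and the matrices are constant. The matrix $\mA$ is the companion matrix of $p$. The matrix $\mB$ has first row $(-b_1,\dots,-b_d,0)$, ones on the subdiagonal and zeros elsewhere, so its characteristic polynomial is $Z\chi_-(Z)$.

Choose $R_1<R$ such that the spectral radius of $\mB$ is less than $R_1^\kappa$. That of $\mA$ is less than $R_1^{-\kappa}$. Let $|\cdot|$ be the operator norm for the maximum norm. After separate linear changes of $u$ and $v$, we have $|\mA|<R_1^{-\kappa}$ and $|\mB|<R_1^\kappa$. Multiplying $v$ by a large constant makes $\mC$ small and leaves $\mA$ and $\mB$ unchanged. So we may assume
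\[
\theta:=|\mB|\,(R_1^{-\kappa}+2|\mC|)<1 .
\]
Set $K=\max(2,|\mA|+|\mC|)$.

\smallskip
\emph{Step 2: three estimates.} Let $N$ now denote a new large parameter, and put
\[
\eta=|q|^{-(s-t)N/4},\qquad\varepsilon=\eta^3 .
\]
All $o(\cdot)$ refer to $N\to\infty$. Let $X=q^{-(\kappa+1)/2}x^\kappa$, so that $\sigma^{-1}=XT$. For a series $\Phi(x,U)$, where $U=(U_1,\dots,U_m)$, put $\Phi^0=\Phi(x,0)$ and
\[
\Phi^*(x,U)=\frac{\Phi(x/q,XU)-\Phi(x/q,0)}{X}=\sum_{|\rho|\geq1}\Phi_{\alpha,\rho}\,q^{-\alpha}x^\alpha X^{|\rho|-1}U^\rho .
\]
For large $N$ we have $K\|X\|_{t,\varepsilon}\leq1/2$. Since $|\rho|\,2^{1-|\rho|}\leq1$, this gives
\begin{equation}\label{eq:e1}
\Lambda^K_{t,\varepsilon}(\Phi^*)\leq\varepsilon^{-1}\|\Phi\|_{t,\varepsilon}.
\end{equation}
The same holds with $(s,\varepsilon)$ or $(s,\varepsilon/4)$ in place of $(t,\varepsilon)$.

Next, by \eqref{eq:w}, the ratio $\|Tx^{\beta+\kappa}\|_{t,\varepsilon}/\|x^{\beta+\kappa}\|_{t,\varepsilon}$ is a constant times $(|q|^{-(s-t)\beta}/\varepsilon)^\kappa$. Therefore
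\begin{equation}\label{eq:e2}
\|(T\Phi^0)_{\geq N}\|_{t,\varepsilon}\leq O(\eta^\kappa)\,\|\Phi\|_{t,\varepsilon}.
\end{equation}

Finally, for $1\leq\alpha<N$,
\[
w_{t,\varepsilon}(\alpha)/\varepsilon=\bigl(\varepsilon|q|^{(s-t)\alpha/2}\bigr)^{\alpha-1}|q|^{-s\alpha(\alpha-1)/2}\leq w_{s,\eta}(\alpha)/\eta .
\]
As $(u,v)$ is of class $s$ with $\ord>1$, we have $\|(u,v)\|_{s,\eta}=o(\eta)$. Hence
\begin{equation}\label{eq:e3}
\|(u_{<N},v_{<N})\|_{t,\varepsilon}=o(\varepsilon).
\end{equation}

\smallskip
\emph{Step 3: construction of the graph.} In this step all norms are $\|\cdot\|_{t,\varepsilon}$. Let $\mathcal D$ be the complete metric space of $(d+1)$-tuples $\Phi(x,U)$, with arbitrary exponents $\alpha\in\RR_{\geq0}$, such that $\ord\Phi\geq1$ and $\|\Phi\|\leq\varepsilon$. Define
\[
\mathcal S\Phi=\mB\,(T\Phi^0)_{\geq N}+\mB\,\Phi^*(x,\mA U+\mC\Phi)+G(x,U,\Phi).
\]
For $\Phi_1,\Phi_2\in\mathcal D$ let $g_i=\mA U+\mC\Phi_i$, so that $\|g_i\|\leq(|\mA|+|\mC|)\varepsilon$. Apply Lemma~\ref{le:comp}(b) to the pairs $(g_1,0)$ and $(g_1,g_2)$. By \eqref{eq:e1},
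\begin{align*}
\|(\Phi_1-\Phi_2)^*(x,g_1)\|&\leq(|\mA|+|\mC|)\,\|\Phi_1-\Phi_2\|,\\
\|\Phi_2^*(x,g_1)-\Phi_2^*(x,g_2)\|&\leq|\mC|\,\|\Phi_1-\Phi_2\|.
\end{align*}
Together with \eqref{eq:e2} and Lemma~\ref{le:comp}(b),(c) for $G$, this shows that $\mathcal S$ is $(\theta+o(1))$-Lipschitz on $\mathcal D$. Also, $\|\mathcal S0\|=o(\varepsilon)$.

Consider the linear projection $Jf=f(x,u)_{<N}=f(x,u_{<N})_{<N}$. With $f^+=f-f^0$ we have
\[
f-Jf=(f^0)_{\geq N}+f^+-f^+(x,u_{<N})_{<N}.
\]
By \eqref{eq:e3} and Lemma~\ref{le:comp}(a), $\|f-Jf\|\leq(1+o(1))\|f\|$. So, for large $N$, the map
\[
\Phi\longmapsto v_{<N}+\mathcal S\Phi-J\mathcal S\Phi
\]
is $\frac{1+\theta}2$-Lipschitz and sends $0$ to an element of norm $o(\varepsilon)$. It is therefore a contraction of $\mathcal D$. Its fixed point $\Phi$ satisfies
\begin{equation}\label{eq:fixed}
J\Phi=v_{<N},\qquad\Phi-\mathcal S\Phi\ \text{ is a series in $x$ alone, with exponents $<N$.}
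\end{equation}

\smallskip
\emph{Step 4: the solution lies on the graph.} Let $\varphi=\Phi(x,u)$ and $\Delta=v-\varphi$. By \eqref{eq:fixed}, $\ord\Delta\geq N$. Since $R_1<R$, Lemma~\ref{le:comp}(a) and \eqref{eq:entire} give $\|\Delta\|_{s,R_1}<\infty$. From $\sigma^{-1}u=X\,Tu$ we get
\[
T\varphi=T\Phi^0+\Phi^*(x,\mA u+\mC v).
\]
Substitute this in $v=\mB\,T\Delta+\mB\,T\varphi+G(x,u,v)$, and subtract \eqref{eq:fixed} evaluated at $U=u$. The terms with exponent $\geq N$ give
\begin{multline*}
\Delta=\Bigl[\mB\,T\Delta+\mB\bigl(\Phi^*(x,\mA u+\mC v)-\Phi^*(x,\mA u+\mC\varphi)\bigr)\\
+G(x,u,v)-G(x,u,\varphi)\Bigr]_{\geq N}.
\end{multline*}
For large $N$ we have $\|(u,v)\|_{s,\varepsilon}\leq\varepsilon$, hence $\|\varphi\|_{s,\varepsilon}\leq\|\Phi\|_{s,\varepsilon}\leq\|\Phi\|_{t,\varepsilon}\leq\varepsilon$. We also have $R_1\leq\varepsilon|q|^{s(N-1)}$, because $\varepsilon\geq|q|^{-3sN/4}$. So Lemma~\ref{le:comp}(b) applies with $s$ and $R_1$ in place of $t$ and $R$. Using \eqref{eq:e1}, we obtain
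\[
\|\Delta\|_{s,R_1}\leq\bigl(|\mB|R_1^{-\kappa}+|\mB||\mC|+o(1)\bigr)\,\|\Delta\|_{s,R_1}.
\]
The factor is less than $1$ for large $N$. Hence $v=\Phi(x,u)$.

\smallskip
\emph{Step 5: the graph is grid-based.} Let $\Gamma$ be a finitely generated semigroup containing $0$, $\kappa$ and the exponents of $u$, $v$ and $G$. Put $\Theta=\Phi(x,u+U)-\Phi(x,u)$ and $\varepsilon'=\varepsilon/4$. Since $|\rho|\,2^{|\rho|-1}4^{1-|\rho|}\leq1$, we have $\Lambda^2_{s,\varepsilon'}(\Phi)\leq\varepsilon^{-1}\|\Phi\|_{s,\varepsilon}\leq1$. Thus $\|\Theta\|_{s,\varepsilon'}\leq\varepsilon'$ by Lemma~\ref{le:comp}(b). By definition, $\Theta^*(x,U)=\Phi^*(x,Tu+U)-\Phi^*(x,Tu)$. Evaluating \eqref{eq:fixed} at $u+U$ and at $u$, and subtracting, we find
\[
\Theta=\mB\,\Theta^*(x,\mA U+\mC\Theta)+G(x,u+U,v+\Theta)-G(x,u,v).
\]
The estimates of Step 3, in the norm $\|\cdot\|_{s,\varepsilon'}$, show that for large $N$ the right hand side is a contraction of the set $\{\Theta(x,0)=0,\ \|\Theta\|_{s,\varepsilon'}\leq\varepsilon'\}$. It preserves the non-empty closed subset of series with exponents in $\Gamma$, so its unique fixed point lies in that subset. Hence $\Phi=v+\Theta(x,U-u)$ has exponents in $\Gamma$. As $\|\Phi\|_{t,\varepsilon}<\infty$, it is of class $t$.

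\smallskip
Undoing the linear changes, the first entry of $v=\Phi(x,u)$ reads
\[
p(T)z=\Psi(x,z,\dots,T^{m-1}z),
\]
with $\Psi$ of class $t$. The $T^jz$, $0\leq j\leq m$, are the coordinates of a chart at $(y,\dots,\sigma^{-m}y)$, and $p$ is monic of degree $m$. So we have a non-zero germ at that point with value $0$. Applying $\sigma^m$ gives a $t$-equation of order $m$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The order $m$ of $Q$ is at least $1$, by Theorem~\ref{th:min}. By Lemma~\ref{le:upper}, $y$ is of class $s'$ for some $s'>t$. Proposition~\ref{pr:red} and the minimality of $m$ imply that $0$ is not a root of $\chi_{1/s'}(L_Q;Z)$. Thus $\partial_0Q[y]\neq0$ and $l_j\geq l_0+j/s'$ for all $j$, so all slopes are positive. There is at least one, because $\partial_mQ[y]\neq0$.

If $1/k\leq t$, then $t>0$ and Lemma~\ref{le:upper} shows that $y$ is of class $t$, against the hypothesis. So $s=1/k>t$, and $R=R_s(y)>0$ by the same lemma. Let $\varrho$ be the least modulus of a root of $\chi_k(L_Q;Z)$. Proposition~\ref{pr:red} and minimality give $R^k\leq\varrho$; in particular, $R<\infty$. If $R^k<\varrho$, the expansion of $1/\chi_k(L_Q;\xi^k)$ in powers of $\xi^k$ converges absolutely beyond $|\xi|=R$. By Proposition~\ref{pr:borel} so does $\widehat y$, which is absurd. Hence $R=\varrho^s$.
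\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:any}]
Assume that $y$ is not of class $t$. Theorem~\ref{th:main} gives $Q$, $k$ and a root $\zeta\neq0$ of $\chi_k(L_Q;Z)$ with $R_s(y)=|\zeta|^s$. By Theorem~\ref{th:min}(3) and \eqref{eq:mult}, $\chi_k(L_Q;Z)$ divides $\chi_k(L_P;Z)$. So $\zeta$ is a root of the latter, and $k$ is a slope of $L_P$.

If $y\in\CC[[x]]$, then $\widehat y$ is single-valued near $0$, so the continuation in Proposition~\ref{pr:borel} is meromorphic on $\CC$. It has a pole on its circle of convergence, and the same proposition shows that each such pole is a zero of $\chi_k(L_P;\xi^k)$. Subtracting the polar parts in $|\xi|\leq r$ gives \eqref{eq:asym}.
\end{proof}

\subsection{Optimality}
The class $t$ in the first alternative of Theorem~\ref{th:any} cannot be lowered, as $P=Y_0-f(x)$ shows. Nor can any of the other possibilities be ruled out from finite jets of $P$ and $y$.

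\begin{proposition}\label{pr:sharp}
Let $P\in\CC[[x,Y_0,\dots,Y_n]]$ be of class $t$, and let $y\in x\CC[[x]]$ be a solution. Let $k$ be a positive slope of $L_P$ with $s=1/k>t$, and let $\zeta\neq0$ be a root of $\chi_k(L_P;Z)$. For every large $M$ there is $\tilde y\in y+x^M\CC[[x]]$ such that $P[\tilde y]\in x^M\CC[x]$ and $R_s(\tilde y)=|\zeta|^s$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{le:prep} with $\kappa=k$ and integers $N,M$, and write $F\langle g\rangle=F(x,g,\dots,T^ng)$. By construction, for every $g\in\CC[[x]]$ with $\ord g\geq1+nk$,
\begin{equation}\label{eq:id}
T^n\chi(T^{-1})g-F\langle g\rangle=T^nx^{-\nu-N}P[y_{<M}+x^Ng].
\end{equation}
Since the $l_j$ are integers, $\xi^{-nk}\chi(\xi^k)=\xi^\mu\pi(\xi)$, where $\pi$ is a polynomial and $\mu\equiv-\nu-nk$ modulo $\mathbb Z$. By \eqref{eq:id}, the exponents of $F\langle g\rangle$ lie in $\mu+\mathbb Z$. The polynomial $\pi$ has a root $\omega$ with $|\omega|=|q^{-N}\zeta|^s$. Choose $R_1<|\omega|<R_2\leq R_1|q|^{s\delta}$ such that $\pi$ has no zero on $|\xi|=R_2$, and expand $1/\pi$ in a Laurent series on that circle.

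For a large integer $D$, define $e$ by $\widehat e=\sum_{i\geq D}(\xi/\omega)^i$. On the ball of those $g\in x^D\CC[[x]]$ with $\|g\|_{s,R_2}\leq1$, consider the map $g\mapsto g'$ given by
\[
\widehat{g'}=\Bigl(\xi^{-\mu}\,\widehat{F\langle e+g\rangle}\big/\pi\Bigr)_{\geq D}.
\]
By \eqref{eq:borel}, multiplication by $x^\delta$ is bounded from $\|\cdot\|_{s,R_1}$ to $\|\cdot\|_{s,R_2}$. Fix $\varepsilon<R_1$. For large $D$ we have $\|T^j(e+g)\|_{s,\varepsilon}\leq\varepsilon$ on the whole ball, for $0\leq j\leq n$, and $R_1\leq\varepsilon|q|^{s(D-nk-1)}$. Lemma~\ref{le:comp}(b) then bounds the Lipschitz constant of the map by $C\Lambda^1_{s,\varepsilon}(F_1)$, with $C$ independent of $\varepsilon$ and $D$. Choose $\varepsilon$ so that this is at most $1/2$. The image of $0$ tends to $0$ as $D\to\infty$, because $\|e\|_{s,R_1}\to0$ and $F\langle0\rangle$ is a fixed series of class $t$. So there is a fixed point $g$.

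The series $\pi\widehat e$ is a polynomial. The series $\pi\widehat g-\xi^{-\mu}\widehat{F\langle e+g\rangle}$ has integer exponents which are bounded below, and also above by the fixed point equation, so it is a finite sum. By \eqref{eq:id}, $P[\tilde y]$ is a polynomial for $\tilde y=y_{<M}+x^N(e+g)$. Taking $D\geq M$, we have $\tilde y\equiv y$ and $P[\tilde y]\equiv0$ modulo $x^M$. Finally, $R_s(\tilde y)=|q|^{sN}|\omega|=|\zeta|^s$.
\end{proof}

\section{Working example}

Let $q>1$ be real, let $f\in x\CC[[x]]$, and put $W=Y_0-x-Y_0^2-x^2Y_1$ and
\[
P=W-x\,(Y_1-qx-Y_1^2-q^2x^2Y_2)-f(x).
\]
The equation $P[y]=0$ reads $(1-x\sigma)W[y]=f$. It has a unique solution $y=\sum_{i\geq1}c_ix^i$, along which
\[
L_P=(1-2y)-(x+x^2-2x\,\sigma y)\,\sigma+q^2x^3\sigma^2 .
\]
Whatever $f$ is, the slopes are $1$ and $2$, with
\[
\chi_1(L_P;Z)=1-Z,\qquad\chi_2(L_P;Z)=-q^{-1/2}Z\,(1-q^{-1/2}Z).
\]
So $s(P;y)=1$, and the bound of \cite{CF} is $t+1$ when $f$ is of class $t$.

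If $f=x$, then $W[y]=\sum_{i\geq1}q^{i(i-1)/2}x^i$, so $y$ is of no class less than $1$. Theorem~\ref{th:any} gives $R_1(y)=1$, and the pole of $\widehat y$ at $1$ is simple by Proposition~\ref{pr:borel}. Thus $c_i\sim C\,q^{i(i-1)/2}$ with $C\neq0$.

If $f=0$, then $W[y]=0$. Here $c_1=1$ and $c_{i+2}\geq q^ic_i$, so $y$ diverges and $W$ is a minimal $0$-equation. The only slope of $L_W$ is $2$. By Theorem~\ref{th:main}, $y$ has exact order $1/2$ and $R_{1/2}(y)=q^{1/4}$. The growth has dropped together with the order of the equation, as Proposition~\ref{pr:red} requires.

If $f$ has exact order $t\geq1$, then $y$ is of class $t$ by Corollary~\ref{co:max}. It is of no smaller class, because $f$ is a polynomial in $x,y,\sigma y,\sigma^2y$.

\begin{thebibliography}{99}
\bibitem{BCFM} Ph. Barbe, J. Cano, P. Fortuny Ayuso and W. P. McCormick, \emph{$q$-Algebraic equations, their power series solutions, and the asymptotic behavior of their coefficients}, arXiv:2006.09527.
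\bibitem{BM} Ph. Barbe and W. P. McCormick, \emph{On $q$-algebraic equations and their power series solutions}, arXiv:1311.5549.
\bibitem{Be} J.-P. B\'ezivin, \emph{Sur les \'equations fonctionnelles aux $q$-diff\'erences}, Aequationes Math. 43 (1992).
\bibitem{BG} G. D. Birkhoff and P. E. Guenther, \emph{Note on a canonical form for the linear $q$-difference system}, Proc. Nat. Acad. Sci. USA 27 (1941).
\bibitem{Ca} J. Cano, \emph{On the series defined by differential equations, with an extension of the Puiseux polygon construction to these equations}, Analysis 13 (1993).
\bibitem{CF} J. Cano and P. Fortuny Ayuso, \emph{Power series solutions of non-linear $q$-difference equations and the Newton--Puiseux polygon}, Qual. Theory Dyn. Syst. 21 (2022); arXiv:1209.0295.
\bibitem{DV} L. Di Vizio, \emph{An ultrametric version of the Maillet--Malgrange theorem for nonlinear $q$-difference equations}, Proc. Amer. Math. Soc. 136 (2008); arXiv:0709.2464.
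\bibitem{GGL} R. Gontsov, I. Goryuchkina and A. Lastra, \emph{On the convergence of generalized power series solutions of $q$-difference equations}, Aequationes Math. 96 (2022); arXiv:2011.06384.
\bibitem{Mai} E. Maillet, \emph{Sur les s\'eries divergentes et les \'equations diff\'erentielles}, Ann. Sci. \'Ecole Norm. Sup. (3) 20 (1903).
\bibitem{Mal} B. Malgrange, \emph{Sur le th\'eor\`eme de Maillet}, Asymptotic Anal. 2 (1989).
\bibitem{Ra} J.-P. Ramis, \emph{About the growth of entire functions solutions of linear algebraic $q$-difference equations}, Ann. Fac. Sci. Toulouse Math. (6) 1 (1992).
\bibitem{Sa} J. Sauloy, \emph{La filtration canonique par les pentes d'un module aux $q$-diff\'erences et le gradu\'e associ\'e}, Ann. Inst. Fourier 54 (2004).
\bibitem{Zh} C. Zhang, \emph{Sur un th\'eor\`eme du type de Maillet--Malgrange pour les \'equations $q$-diff\'erences-diff\'erentielles}, Asymptotic Anal. 17 (1998).
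\end{thebibliography}
\end{document}
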